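\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[UKenglish]{babel}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{relatedwork}{Related work}

\DeclareMathOperator{\Cont}{C}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\dist}{d}
\newcommand{\Log}{\vDash_{\Delta}}
\newcommand{\I}{[0,1]}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\overline{x}}
\newcommand{\y}{\overline{y}}
\newcommand{\z}{\overline{z}}
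\newcommand{\f}{\mathfrak{f}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\ul}{\underline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Beth definability by substitution]{Beth definability by substitution,\\ and the Stone-Weierstrass Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reggio proved that the equational logic $\Log$ of $\delta$-algebras has the Beth definability property, and deduced the Stone-Weierstrass Theorem from this. We give a short proof of both results, starting from the axioms of $\delta$-algebras and textbook facts on MV-algebras. Substituting constants into an implicit definition produces a term with error at most $\frac12$. The doubled error is again implicitly defined, and the operation $\delta$ sums the successive corrections. The same argument gives the projective Beth property.
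\end{abstract}

\maketitle

\section{Introduction}
For a compact Hausdorff space $X$, let $\Cont(X,\R)$ be the space of continuous real functions on $X$ with the uniform metric. The lattice form of the Stone-Weierstrass Theorem reads as follows.

\begin{theorem}[Stone~\cite{Stone37,Stone48}]\label{t:SW}
Let $X$ be a non-empty compact Hausdorff space. Suppose that $G\subseteq\Cont(X,\R)$ separates the points of $X$, contains the constant $1$, and is closed under real multiples, sums and binary maxima. Then $G$ is dense in $\Cont(X,\R)$.
\end{theorem}

A logic has the Beth definability property~\cite{Beth} if whatever a theory determines uniquely can be expressed by a formula. Reggio~\cite{Reggio} connected the two subjects by means of the variety $\Delta$ of $\delta$-algebras~\cite{MR}. These are MV-algebras with an infinitary operation $\delta$ modelled on the series $\sum_i x_i/2^i$. His main theorem is that the equational logic $\Log$ of $\Delta$ has the Beth definability property, and that Theorem~\ref{t:SW} follows from it.

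Our purpose is to give a simpler proof of this theorem. The model is classical propositional logic, where explicit definitions can be written down by substitution: if a formula $\varphi(\x,\y)$ makes the value of $w(\x,\y)$ depend on $\x$ alone, then $\varphi$ entails
\[
w(\x,\y)\ \leftrightarrow\ \bigvee_{c\in\{0,1\}^{\y}}\big(w(\x,c)\wedge\varphi(\x,c)\big).
\]
With constants from $\I$, a finite disjunction of the same kind computes $w$ to within $\frac12$ (Lemma~\ref{l:half}). No better estimate is needed, because twice the error again depends on $\x$ alone and can be treated in the same way. The terms $s_1,s_2,\ldots$ so obtained give the exact definition
\[
w\approx\delta(s_1,s_2,\ldots)\oplus\delta(s_1,s_2,\ldots).
\]
This works directly for every theory, in any number of variables.

Section~\ref{s:prel} recalls MV-algebras and $\delta$-algebras, and proves that the latter have enough homomorphisms to $\I$. Section~\ref{s:logic} defines $\Log$ and proves a separation lemma. In Section~\ref{s:Beth} we establish the Beth definability property and derive Theorem~\ref{t:SW}. The Hilbert-style calculus of~\cite[\S 5]{Reggio} is a separate topic and is not considered.

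\begin{relatedwork}
The proof in~\cite{Reggio} starts from the Cignoli-Dubuc-Mundici adjunction and the semisimplicity and fullness theorems of~\cite{MR}. It develops compactness, local deduction and joint consistency theorems in order to interpolate at pairs of points. Stone's lattice argument, together with closure under uniform limits, then handles the theories that describe graphs of continuous functions. Arbitrary theories are reached through the surjectivity of epimorphisms in $\Delta$ and the regularity of the category of compact Hausdorff spaces, and Theorem~\ref{t:SW} is reached through Mundici's functor. Of these tools we keep only compactness and Proposition~\ref{p:points}, and we prove both.

One can also obtain the Beth property from the duality of~\cite{MR}, see~\cite[Remark~4.10]{Reggio}, or by combining Proposition~\ref{p:points} with Tietze's Extension Theorem and Isbell's description of the term functions~\cite{Isbell}. These routes take an approximation theorem as input. So does the recent description of the term functions of a related variety by Abbadini, Marra and Spada~\cite{AMS}. Iovino~\cite{Iovino} carries Reggio's correspondence to separable metric spaces, using a different infinitary logic, whose approximate Beth property he proves by interpolation.

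Several of our ingredients are borrowed. Elimination of variables by substitution goes back to Boole; see~\cite{KWW} for classical interpolation and definability, and~\cite{BV} for the elimination of propositional quantifiers in many-valued logics. The join in Lemma~\ref{l:half} is akin to McShane's envelope~\cite{McShane}, which Iovino uses for Lipschitz definitions, and it is made finite by compactness as in~\cite{Stone48}. Iterating a fixed reduction of the error is the usual way to prove Tietze's theorem, cf.~\cite{Grabiner}, and the use of $\delta$ to sum corrections is due to Isbell~\cite{Isbell}, cf.~\cite[Lemma~7.6]{MR}. Proposition~\ref{p:points} is due to Marra and Reggio~\cite[Theorems~5.5 and~6.3]{MR}, as is the idea of excluding infinitesimals by cancellation; we give a condensed proof.
\end{relatedwork}

\begin{notation}
Sequences are indexed by $1,2,\ldots$, and $\x,\y,\z$ are sets of variables of any cardinality. Powers of $\I$ carry the product topology, and so are compact. Empty sums and empty joins are $0$.
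\end{notation}

\section{Preliminaries and background}\label{s:prel}
\subsection{MV-algebras}
An \emph{MV-algebra} is a commutative monoid $(A,\oplus,0)$ with an involution $\neg$ such that $a\oplus\neg0=\neg0$ and $\neg(\neg a\oplus b)\oplus b=\neg(\neg b\oplus a)\oplus a$. One sets
\[
1\coloneqq\neg0,\qquad a\ominus b\coloneqq\neg(\neg a\oplus b),\qquad \dist(a,b)\coloneqq(a\ominus b)\oplus(b\ominus a),
\]
and writes $na$ for the $n$-fold sum $a\oplus\cdots\oplus a$. The condition $a\ominus b=0$ defines a lattice order $a\leq b$ with least element $0$, and $\dist(a,b)=0$ holds exactly when $a=b$. Moreover,
\begin{equation}\label{eq:MV}
b\oplus(a\ominus b)=a\vee b,\qquad a\ominus(a\ominus b)=a\wedge b,\qquad (a\oplus b)\ominus b=a\wedge\neg b.
\end{equation}
See~\cite[\S\S 1.1--1.2]{CDM}. The basic example is $\I$ with $a\oplus b=\min\{1,a+b\}$ and $\neg a=1-a$. Here the order is the usual one, $a\ominus b=\max\{0,a-b\}$, and $\dist(a,b)=|a-b|$.

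We quote just one further fact. Every maximal ideal of an MV-algebra is the kernel of a homomorphism to $\I$ by H\"older's Theorem~\cite[Theorem~3.5.1]{CDM}, and an element $a$ that lies in all maximal ideals satisfies $na\leq\neg a$ for all $n$~\cite[Proposition~3.6.4]{CDM}. In particular:

\begin{lemma}\label{l:radical}
Let $a$ be an element of an MV-algebra $A$. If $h(a)=0$ for every MV-homomorphism $h\colon A\to\I$, then $a\leq\neg a$.
\end{lemma}

\subsection{The variety $\Delta$}
Add to the language an operation $\delta$ of countably infinite arity, and abbreviate $\delta(a,0,0,\ldots)$ to $\half a$.

\begin{definition}[\cite{MR}]\label{d:delta}
A \emph{$\delta$-algebra} is an MV-algebra with an operation $\delta$ satisfying the following identities:
\begin{enumerate}[label=(\roman*)]
\item\label{D1} $\dist(\delta(a_1,a_2,\ldots),\half a_1)=\delta(0,a_2,a_3,\ldots)$;
\item\label{D2} $\half\delta(a_1,a_2,\ldots)=\delta(\half a_1,\half a_2,\ldots)$;
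\item\label{D3} $\delta(a,a,\ldots)=a$;
\item\label{D4} $\delta(0,a_1,a_2,\ldots)=\half\delta(a_1,a_2,\ldots)$;
\item\label{D5} $\delta(a_1,a_2,\ldots)\leq\delta(a_1\oplus b_1,a_2\oplus b_2,\ldots)$;
\item\label{D6} $\half(a\ominus b)=\half a\ominus\half b$.
\end{enumerate}
The variety of $\delta$-algebras is denoted by $\Delta$.
\end{definition}

These identities hold in $\I$ with $\delta(a_1,a_2,\ldots)\coloneqq\sum_i a_i/2^i$. Since the series converges uniformly, the set $\Cont(X,\I)$ of continuous maps from a space $X$ to $\I$ is a $\delta$-algebra under pointwise operations.

\begin{proposition}\label{p:points}
Let $A$ be a $\delta$-algebra.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every MV-homomorphism $h\colon A\to\I$ preserves $\delta$.
\item These homomorphisms separate the elements of $A$.
\end{enumerate}
\end{proposition}
\begin{proof}
By~\ref{D5} and the first identity in~\eqref{eq:MV}, $\delta$ is monotone. Hence $\half a_1\leq\delta(a_1,a_2,\ldots)$, and~\ref{D1} and~\ref{D4} give
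\begin{equation}\label{eq:shift}
\delta(a_1,a_2,\ldots)\ominus\half a_1=\half\delta(a_2,a_3,\ldots).
\end{equation}
For a constant sequence we get $\half a\leq a$ and $a\ominus\half a=\half a$ by~\ref{D3}, and so $a=\half a\oplus\half a$ by~\eqref{eq:MV}.

(a) It follows that $h(a)-h(\half a)=h(\half a)$, that is, $h(\half a)=h(a)/2$. Applying $h$ to~\eqref{eq:shift} now gives
\[
h(\delta(a_1,a_2,\ldots))=\frac{h(a_1)}{2}+\frac{h(\delta(a_2,a_3,\ldots))}{2}.
\]
By iteration, the left-hand side is within $2^{-n}$ of $\sum_{i\leq n}h(a_i)/2^i$ for every $n$.

(b) If no homomorphism separates two elements, then all homomorphisms vanish on their distance $a$. We must show that $a=0$. Put $a_1\coloneqq a$ and $a_{n+1}\coloneqq a_n\oplus a_n$. All homomorphisms vanish on $a_n$, so $a_{n+1}\ominus a_n=a_n\wedge\neg a_n=a_n$ by~\eqref{eq:MV} and Lemma~\ref{l:radical}. As $\half a_n\leq\half a_{n+1}$, we deduce from~\eqref{eq:MV} and~\ref{D6} that
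\[
\half a_{n+1}=\half a_n\oplus(\half a_{n+1}\ominus\half a_n)=\half a_n\oplus\half a_n=a_n.
\]
Let $b\coloneqq\delta(a_1,a_2,\ldots)$. By~\eqref{eq:shift} and~\ref{D2}, $b\ominus\half a=\delta(\half a_2,\half a_3,\ldots)=b$. Therefore
\[
\half a=b\wedge\half a=b\ominus(b\ominus\half a)=b\ominus b=0,
\]
and $a=\half a\oplus\half a=0$.
\end{proof}

\section{The logic $\Log$}\label{s:logic}
\emph{Terms} are built inductively from variables using $\delta,\oplus,\neg$ and $0$. A \emph{theory} is any set of equations $s\approx t$ between terms. We write $t(\x)$ or $\Sigma(\x)$ to indicate that only variables from $\x$ occur. The relation $\Sigma\Log s\approx t$ means that every assignment in a $\delta$-algebra that satisfies $\Sigma$ also satisfies $s\approx t$.

A term $t(\x)$ induces a function $\I^{\x}\to\I$, again denoted by $t$. This function is continuous, since it is obtained from the projections by the operations of $\Cont(\I^{\x},\I)$. Hence, for every theory $\Sigma(\x)$, the set
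\[
\Mod(\Sigma)\coloneqq\{p\in\I^{\x}\mid s(p)=t(p)\text{ for all }s\approx t\text{ in }\Sigma\}
\]
is compact. Every $r\in\I$ is the value of a term without variables, namely $\ul{r}\coloneqq\delta(r_1,r_2,\ldots)$, where $r_i\in\{0,1\}$ and $r=\sum_i r_i/2^i$.

\begin{lemma}[Completeness]\label{l:complete}
$\Sigma\Log s\approx t$ if, and only if, $s=t$ on $\Mod(\Sigma)$.
\end{lemma}
\begin{proof}
The condition is necessary because $\I\in\Delta$. Conversely, suppose that an assignment $f$ in some $A\in\Delta$ satisfies $\Sigma$ and gives $s$ and $t$ distinct values. By Proposition~\ref{p:points}, some $\delta$-homomorphism $h\colon A\to\I$ keeps these values distinct. Then $h\circ f$ is a point of $\Mod(\Sigma)$ at which $s\neq t$.
\end{proof}

\begin{lemma}[Separation]\label{l:separation}
Let $\Sigma(\x)$ be a theory and let $C\subseteq\I^{\x}$ be a compact set disjoint from $\Mod(\Sigma)$. Then some term $t(\x)$ is $0$ on $\Mod(\Sigma)$ and $1$ on $C$.
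\end{lemma}
\begin{proof}
The open sets $\{\dist(u,v)>0\}$, for $u\approx v$ in $\Sigma$, cover $C$. Choose a finite subcover and let $t_0$ be the $\oplus$-sum of the corresponding terms $\dist(u,v)$. Then $t_0$ vanishes on $\Mod(\Sigma)$ and is positive on $C$. As $C$ is compact, $t_0\geq1/n$ on $C$ for some $n$. Take $t\coloneqq nt_0$.
\end{proof}

\begin{corollary}\label{c:closed}
Every compact set $K\subseteq\I^{\x}$ is of the form $\Mod(\Sigma)$.
\end{corollary}
\begin{proof}
A point $p\notin K$ is the only model of $\{x\approx\ul{p(x)}\mid x\in\x\}$. By Lemma~\ref{l:separation}, some term $t_p$ is $0$ at $p$ and $1$ on $K$. Take $\Sigma\coloneqq\{t_p\approx1\mid p\notin K\}$.
\end{proof}

\begin{remark}
We do not use the local deduction theorem of~\cite[Lemma~3.3]{Reggio}, which is too strong as stated. The term $u(x)\coloneqq\delta(2x,4x,8x,\ldots)$ satisfies $\{\neg x\approx1\}\Log\neg u\approx1$, so that lemma would give $u\leq kx$ for some $k$; but $u(2^{-n})=(n+1)2^{-n}$. The proof of the Beth property in~\cite{Reggio} invokes the lemma only for the conclusion $0\approx1$, where it is correct.
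\end{remark}

\section{The Beth definability property}\label{s:Beth}
\begin{definition}
Let $\x$ and $\y$ be disjoint sets of variables, and let $\z$ be a fresh copy of $\y$. A theory $\Sigma(\x,\y)$ \emph{implicitly defines} a term $w(\x,\y)$ over $\x$ if
\[
\Sigma(\x,\y)\cup\Sigma(\x,\z)\Log w(\x,\y)\approx w(\x,\z).
\]
It \emph{explicitly defines} $w$ over $\x$ if $\Sigma\Log w\approx s$ for some term $s(\x)$.
\end{definition}

The \emph{Beth definability property} of~\cite{Reggio} asserts that implicit definability implies explicit definability when $\y=\{y\}$ and $w=y$. We prove this for all $\y$ and $w$, which is the \emph{projective} form of the property. Allowing any term $w$ is what makes the iteration possible.

Write the points of $\I^{\x}\times\I^{\y}$ as pairs. By Lemma~\ref{l:complete}, $\Sigma$ implicitly defines $w$ over $\x$ if, and only if,
\begin{equation}\label{eq:implicit}
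w(p,q)=w(p,c)\quad\text{whenever }(p,q),(p,c)\in\Mod(\Sigma).
\end{equation}

\begin{lemma}\label{l:half}
If $\Sigma(\x,\y)$ implicitly defines $w$ over $\x$, then there is a term $s(\x)$ such that $0\leq w-s\leq\half$ on $\Mod(\Sigma)$.
\end{lemma}
\begin{proof}
Let $K\coloneqq\Mod(\Sigma)$ and
\[
C\coloneqq\{(p,c)\mid w(p,c)\geq w(p,q)+\tfrac14\text{ for some $q$ with }(p,q)\in K\}.
\]
This set is compact, being a projection of a closed subset of $K\times\I^{\y}$, and it is disjoint from $K$ by~\eqref{eq:implicit}. Lemma~\ref{l:separation} provides a term $t(\x,\y)$ that is $0$ on $K$ and $1$ on $C$. For $c\in\I^{\y}$, substitute the constants $\ul{c}$ for the variables $\y$ to form the term
\[
s_c(\x)\coloneqq\big(w(\x,\ul{c})\ominus\ul{1/4}\big)\ominus t(\x,\ul{c}).
\]
Let $(p,q)\in K$. If $(p,c)\in C$ then $s_c(p)=0$, and otherwise $w(p,c)-\frac14<w(p,q)$. In both cases $s_c(p)\leq w(p,q)$. On the other hand, $t(p,q)=0$, so $s_q(p)\geq w(p,q)-\frac14$.

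Thus every $s_c$ lies below $w$ on $K$, and the open sets $\{s_c>w-\half\}$ cover $K$. Choose a finite subcover and let $s$ be the join of the corresponding terms $s_c$.
\end{proof}

\begin{theorem}\label{t:Beth}
If a theory $\Sigma(\x,\y)$ implicitly defines a term $w$ over $\x$, then it explicitly defines $w$ over $\x$. In particular, $\Log$ has the Beth definability property.
\end{theorem}
\begin{proof}
Put $w_1\coloneqq w$. Given a term $w_n$ satisfying~\eqref{eq:implicit}, choose $s_n(\x)$ for it by Lemma~\ref{l:half} and put
\[
w_{n+1}\coloneqq(w_n\ominus s_n)\oplus(w_n\ominus s_n).
\]
On $\Mod(\Sigma)$ no truncation occurs, so $w_n=s_n+w_{n+1}/2$ there. In particular, $w_{n+1}$ again satisfies~\eqref{eq:implicit}. By induction,
\[
w=\sum_{i=1}^{n}\frac{s_i}{2^{i-1}}+\frac{w_{n+1}}{2^{n}}\quad\text{on }\Mod(\Sigma).
\]
The last summand tends to $0$, so $w/2=\delta(s_1,s_2,\ldots)$ on $\Mod(\Sigma)$. By Lemma~\ref{l:complete},
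\[
\Sigma\Log w\approx\delta(s_1,s_2,\ldots)\oplus\delta(s_1,s_2,\ldots).\qedhere
\]
\end{proof}

We turn to the Stone-Weierstrass Theorem, for which the case of a single variable $w=y$ suffices.

\begin{corollary}\label{c:subalgebra}
Let $X$ be a compact Hausdorff space. If a $\delta$-subalgebra $B$ of $\Cont(X,\I)$ separates the points of $X$, then $B=\Cont(X,\I)$.
\end{corollary}
\begin{proof}
Let $\x\coloneqq\{x_{\g}\mid\g\in B\}$. The map $e\colon X\to\I^{\x}$, $\xi\mapsto(\g(\xi))_{\g\in B}$, is continuous and injective. Given $\f\in\Cont(X,\I)$, Corollary~\ref{c:closed} provides a theory $\Sigma(\x,y)$ with
\[
\Mod(\Sigma)=\{(e(\xi),\f(\xi))\mid\xi\in X\}.
\]
As $e$ is injective, \eqref{eq:implicit} holds for $w=y$. By Theorem~\ref{t:Beth}, $\f=s\circ e$ for some term $s(\x)$. This says that $\f$ is the value of $s$ under the assignment $x_{\g}\mapsto\g$, so $\f\in B$.
\end{proof}

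\begin{proof}[Proof of Theorem~\ref{t:SW}]
The uniform closure $\overline{G}$ is, like $G$, a linear subspace that contains $1$ and is closed under maxima, hence under minima. So $B\coloneqq\overline{G}\cap\Cont(X,\I)$ contains $0$ and is closed under $\oplus$ and $\neg$. It is closed under $\delta$, because the series defining $\delta$ converges uniformly. It separates points, because for each $\g\in G$ we have $\half+\lambda\g\in B$ for small $\lambda>0$. By Corollary~\ref{c:subalgebra}, $\overline{G}$ contains $\Cont(X,\I)$, whose linear span is $\Cont(X,\R)$.
\end{proof}

This completes the proof of Reggio's theorem. The two algebraic statements that are intermediate steps in~\cite[Theorem~4.7]{Reggio} now come out as consequences. For $A\in\Delta$, let $\Max A$ be the closed subspace of $\I^A$ consisting of the MV-homomorphisms.

\begin{corollary}
The following statements hold:
\begin{enumerate}[label=\textup{(\alph*)}]
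\item For every $A\in\Delta$, the evaluation map $A\to\Cont(\Max A,\I)$ is an isomorphism.
\item Every epimorphism $k\colon A\to B$ in $\Delta$ is surjective.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Evaluation is an injective $\delta$-homomorphism by Proposition~\ref{p:points}. Its image separates points, so Corollary~\ref{c:subalgebra} applies.

(b) Take variables $x_a$ and $y_b$ for $a\in A$ and $b\in B$. Let $\Sigma$ consist of all equations that hold in $B$ under $x_a\mapsto k(a)$, $y_b\mapsto b$. If an assignment $f$ in a $\delta$-algebra satisfies $\Sigma$, then $b\mapsto f(y_b)$ is a homomorphism whose composite with $k$ is $a\mapsto f(x_a)$. Since $k$ is an epimorphism, $\Sigma$ implicitly defines each $y_b$ over $\{x_a\mid a\in A\}$. Evaluating an explicit definition of $y_b$ in $B$ shows that $b\in k(A)$.
\end{proof}

\section{Conclusion}
The Beth definability property of $\Log$ has the same source as that of classical propositional logic: every truth value is named by a term, so variables can be eliminated by substitution. Compactness first replaces the theory by one term, and then replaces the range of the substitution by a finite set. Each step costs an error of $\frac14$, and iteration with $\delta$ removes the error.

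For Theorem~\ref{t:SW} alone, Stone's direct argument~\cite{Stone48} remains shorter than a passage through $\Delta$. What has been simplified is the definability theorem and its link with approximation, neither of which requires duality theory or category theory.

\end{document}
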